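\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Gaudin models and quantum cohomology of Hilbert schemes]{Gaudin models and the Galois group of quantum cohomology of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of quantum multiplication by the divisor on the Hilbert scheme of points in the plane and, more generally, on the moduli space of framed sheaves of any rank. We show that their Galois group is the full symmetric group of the set of torus fixed points. For this, we let the weight of the symplectic form tend to zero while the quantum parameter approaches a root of unity at the same rate. The eigenlines survive in this limit, and many of them become eigenlines of inhomogeneous Gaudin models, whose real monodromy is explicit. As an application, we prove the nondegeneracy conjecture of Iribar L\'opez, Pandharipande and Tseng. This makes their reconstruction of the genus one Gromov--Witten theory of the Hilbert scheme unconditional.
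\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Quantum multiplication by the divisor}
Let $X=\mathcal M(r,n)$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. For $r=1$, this is the Hilbert scheme $\Hilb^n(\C^2)$. We always assume $rn\ge2$, which excludes only the trivial case $X=\C^2$.

A torus $T$ acts on $X$, with equivariant parameters $t_1,t_2$ coming from the plane and $a_1,\dots,a_r$ coming from the framing. We put $a_1=0$ if $r=1$. Let $\Bbbk$ be the field generated over $\C$ by these parameters, and let $\hbar=t_1+t_2$. The fixed points of $T$ are indexed by the set $\CP$ of $r$-tuples $\lambda=(\lambda^1,\dots,\lambda^r)$ of partitions of total size $n$.

Let $D$ be the first Chern class of the tautological bundle, and let $M$ be the operator of small quantum multiplication by $D$. This operator was computed by Okounkov and Pandharipande \cite{op} for $r=1$, and by Maulik and Okounkov \cite{mo} in general. Its entries lie in $\Bbbk(q)$. It has distinct eigenvalues
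$$\Lambda_\lambda\in\Bbbk[[q]],\qquad \lambda\in\CP,\qquad \Lambda_\lambda(0)=D|_\lambda .$$
Our goal is to understand how these algebraic functions are related to each other.

\subsection{The nondegeneracy conjecture}
In \cite{ilpt}, Iribar L\'opez, Pandharipande and Tseng found a closed formula for the genus one series $\langle D\rangle_1$ of $\Hilb^n(\C^2)$. To pass from this series to all genus one invariants, they must invert the Wronskian matrix
$$\mathsf W=\Bigl(\bigl(q\tfrac{d}{dq}\bigr)^{i}\Lambda_\lambda\Bigr)_{0\le i<|\CP|,\ \lambda\in\CP}.$$
They checked that this is possible for $n\le7$ and proposed the following.

\begin{conj}[{\cite[\S0.7]{ilpt}}]\label{conj}
For $\Hilb^n(\C^2)$ with $n\ge2$, we have $\det\mathsf W\ne0$.
\end{conj}

Our first main result proves a stronger statement, in every rank.

\begin{thm}\label{th:indep}
For all $r,n$ with $rn\ge 2$, the following hold.
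\begin{enumerate}
\item The eigenvalues $\Lambda_\lambda$ are linearly independent over $\Bbbk$. Equivalently, $\det\mathsf W\neq0$.
\item The canonical coordinates $\int\Lambda_\lambda\,dq/q$ are algebraically independent over $\Bbbk(q)$.
\end{enumerate}
\end{thm}

This removes the hypothesis from Theorems 5 and 6 of \cite{ilpt}.

\begin{corol}
For every $n\ge2$, the full genus one Gromov--Witten theory of $\Hilb^n(\C^2)$ can be effectively reconstructed from $\langle D\rangle_1$ and $M$.
\end{corol}

\subsection{The Galois group}
Let $\mathbb E\subset\Bbbk((q))$ be the field generated over $\Bbbk(q)$ by the eigenvalues. Its Galois group $G$ is a subgroup of $\Sym(\CP)$. Theorem \ref{th:indep} will be deduced from our second main result.

\begin{thm}\label{th:main}
We have $G=\Sym(\CP)$. In particular, the characteristic polynomial of $M$ is irreducible over $\Bbbk(q)$.
\end{thm}

\subsection{Relation to Gaudin models}
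Ilin, Kamnitzer and Rybnikov \cite[Theorem 7.1]{ikr} showed that trigonometric Gaudin algebras degenerate to inhomogeneous ones:
$$\lim_{\varepsilon\to0}\mathcal A^{trig}_{\varepsilon^{-1}\chi}(1-\varepsilon z_1,\dots,1-\varepsilon z_N)=\mathcal A_\chi(z_1,\dots,z_N).$$
They use this limit to carry spectral information, including the monodromy over real loci, between the two models. In their dictionary with affine Grassmannian slices, the limit sends $\hbar$ to zero and the quantum parameters to the singular locus at the same rate.

We apply the same idea to $X$. The operator $M$ has poles at roots of unity. If $y$ is a local coordinate at such a pole, we put $\hbar=uy$ and let $y\to0$. Then $M$ tends to a block diagonal pencil $C+uL$. Many of its blocks are inhomogeneous Gaudin Hamiltonians for $\mathfrak{sl}_2$. As $u$ runs around $\mathbb{RP}^1$, the eigenlines in such a block are permuted cyclically.

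The main difficulty is to compare the permutations obtained at different poles. At $\hbar=0$, many eigenvalues coincide, so Hensel's lemma does not tell us which eigenline goes to which block. We overcome this by lifting the spectral projectors to flat projectors of the quantum connection. The differential equation then bounds their poles (Theorem \ref{th:degen}).

\subsection{Relation to earlier work}
To our knowledge, the strongest earlier results in this direction are the distinctness of the eigenvalues \cite{op,mo}, which we use, and the verification for $n\le7$ in \cite{ilpt}. We do not know of an earlier proof of irreducibility for general $n$, even when $r=1$.

Several of our tools come from elsewhere. The specialization $\hbar=0$, where fixed point classes become Schur functions, is used in \cite{op,mob}. The flat projectors come from the formal diagonalization behind Givental's $R$-matrix \cite{giv}. Real monodromy of Gaudin eigenlines is studied systematically in \cite{hkrw}. Determining an enumerative Galois group from a transitivity property and one explicit permutation is the method of Harris \cite{har}.

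\subsection{Organization}
Section 2 recalls the formula for $M$ and fixes notation. In section 3 we describe the limit pencils and their Gaudin blocks. In section 4 we prove that the Galois groups of these pencils embed in $G$. In section 5 we prove Theorem \ref{th:main}, and in section 6 we deduce Theorem \ref{th:indep}.

\section{Notation and background}

\subsection{Partitions and beads}
We use the following standard facts, see \cite[Chapter I]{mac}. For a partition $\kappa$ with $\ell(\kappa)$ rows, the elements of $S(\kappa)=\{\kappa_i-i: i\ge1\}$ are called \emph{beads}, and the other integers are called \emph{holes}. The largest bead is $\kappa_1-1$ and the smallest hole is $-\ell(\kappa)$.

Adding a rim hook of length $l$ amounts to moving a bead $z$ to a hole $z+l$. The new boxes have contents $z+1,\dots,z+l$. The \emph{sign} of the move is $-1$ raised to the number of beads strictly between $z$ and $z+l$. Removable rim hooks of length $l$ correspond to boxes of hook length $l$.

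The $k$-core of $\kappa$ is obtained by removing rim hooks of length $k$ as long as possible. The number of removals equals the number of hook lengths divisible by $k$. The $k$-core is unchanged by adding or removing a rim hook of length divisible by $k$. A $k$-core has exactly $k$ beads $z$ such that $z+k$ is a hole.

Consider the vector space with a basis indexed by all $r$-tuples of partitions. Let $\beta_{-l}$ be the operator which adds a rim hook of length $l$ to one of the $r$ components, in all possible ways and with the above signs. Let $\beta_l$ be its transpose.

\subsection{The operator $M$}
We choose conventions so that
\begin{equation}\label{eq:Drestr}
D|_\lambda=\sum_{b=1}^r\ \sum_{(i,j)\in\lambda^b}\bigl(a_b-(i-1)t_1-(j-1)t_2\bigr).
\end{equation}
The eigenvalues are homogeneous of degree one in the equivariant parameters, so setting $t_1=1$ does not change $G$. We do this until section 6. Thus $t_2=\hbar-1$. Put
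$$F=\C(a_1,\dots,a_r),\qquad R=F[\hbar]_{(\hbar)},\qquad H=H_T^*(X)\otimes R .$$
All tangent weights at fixed points are units in $R$. By localization, $H\cong R^{\CP}$ as a ring under cup product. Since $X$ is projective over an affine variety, the evaluation maps from spaces of stable maps are proper. So the small and big quantum products are defined over $R$, as formal power series.

\begin{thm}[\cite{op,mo}]\label{th:OP}
Let $x=\pm q$, for a suitable sign depending on $r$.
\begin{enumerate}
\item There are operators $\Omega_l\in\operatorname{End}_R(H)$, independent of $q$, such that
$$M=D\cup{}-\hbar\sum_{l=1}^n\frac{l\,x^l}{1-x^l}\,\Omega_l+\delta_{r,1}\,\hbar\,\frac{nx}{1-x}.$$
\item The fixed point classes can be rescaled by elements of $F^\times$ so that, in the resulting basis, $\Omega_l\equiv\beta_{-l}\beta_l\pmod\hbar$.
\item The eigenvalues of $M$ are distinct.
\end{enumerate}
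\end{thm}

For $r=1$, parts (1) and (3) are in \cite{op}. In general, (1) is \cite[Theorem 1.3.2]{mo}, made explicit in Chapter 14 there. Part (3) is \cite[Theorem 1.3.3]{mo}, combined with the semisimplicity of the quantum ring.

For (2), recall that the stable envelope identifies $\Omega_l$ with the product of the creation and annihilation operators of the diagonal Heisenberg algebra in a tensor product of $r$ Fock spaces \cite[Chapters 12, 14]{mo}. Modulo $\hbar$, the stable envelope is diagonal \cite[\S3.7]{mo}, and fixed point classes of Hilbert schemes are multiples of Schur functions (see \cite[\S3.2]{mob}). So (2) is the Murnaghan--Nakayama rule.

We write all matrices in the basis from (2). We denote by $I_\lambda$ the diagonal matrix unit at $\lambda$, and we put $\vartheta=x\,\partial_x$. Expanding in $\hbar$, we have
\begin{equation}\label{eq:M0}
M=M_0+\sum_{i\ge1}\hbar^iM_i(x),\qquad M_0=\diag(d_\lambda),\quad d_\lambda=\sum_b\sum_{(i,j)\in\lambda^b}(a_b+j-i).
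\end{equation}
Moving a bead of $\lambda^b$ from $z$ to $z+l$ increases $d_\lambda$ by
\begin{equation}\label{eq:energy}
l(a_b+z)+l(l+1)/2 .
\end{equation}

\subsection{Spectral projectors}
The idempotents of $H\cong R^\CP$ lift uniquely to the quantum ring. Let $e_\lambda\in\Mat_\CP(R[[x]])$ be the operator of quantum multiplication by the lifted idempotent. Then $e_\lambda\equiv I_\lambda\pmod x$ and $Me_\lambda=\Lambda_\lambda e_\lambda$. This defines the labelling of the eigenvalues.

\begin{defn}
A family of distinct matrices $(f_\lambda)_{\lambda\in\CP}$ is \emph{Galois} over a field $K$ if their entries generate a finite Galois extension of $K$ whose automorphisms permute the $f_\lambda$. The resulting subgroup of $\Sym(\CP)$ is the \emph{group} of the family.
\end{defn}

By Theorem \ref{th:OP}(3), we have $e_\lambda=\prod_{\mu\ne\lambda}(M-\Lambda_\mu)/(\Lambda_\lambda-\Lambda_\mu)$. So $(e_\lambda)$ is Galois over $F(\hbar,x)$ with group $G$.

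\subsection{Permutation groups}
We need the following result. The first case is due to Jordan \cite[Theorem 13.3]{wie}. The second is due to Jones \cite[Corollary 1.3]{jon}, and relies on the classification of finite simple groups.

\begin{thm}\label{th:jones}
A finite primitive permutation group contains the alternating group if it contains either a cycle of length $2$ or $3$, or a nontrivial cycle with at least three fixed points.
\end{thm}

\section{Gaudin models and limit pencils}

\subsection{Inhomogeneous Gaudin model}
Let $z_1,\dots,z_N$ be distinct elements of a purely transcendental extension $F_0$ of $\C$. We call them \emph{sites}. For a vector $v\in\{\pm1\}^N$, consider the matrix
\begin{equation}\label{eq:gaudin}
\diag(z_1,\dots,z_N)+u\,vv^t .
\end{equation}
This is an inhomogeneous Gaudin Hamiltonian. Indeed, consider the operators $H_{i,\chi}=\chi^{(i)}+\sum_{j\ne i}\Omega^{(ij)}/(z_i-z_j)$ on $(\C^2)^{\otimes N}$, where $\Omega$ is the Casimir tensor of $\mathfrak{sl}_2$ and $\chi=\frac1{2u}\diag(1,-1)$. On the weight space with one spin up, $u\sum_iz_iH_{i,\chi}$ equals (\ref{eq:gaudin}), up to a scalar summand and the signs of the basis vectors.

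The characteristic polynomial of (\ref{eq:gaudin}) is $Q(w)-uQ'(w)$, where $Q(w)=\prod_i(w-z_i)$. So the eigenvalues are the solutions of the Bethe equation
$$f(w):=\sum_{i=1}^N\frac1{w-z_i}=\frac1u .$$
For each $i$, there is one solution $w_i\in z_i+uF_0[[u]]$. Let $\Gamma(z)\subset S_N$ be the Galois group of these solutions over $F_0(u)$. If the sites lie in $\C$, then $\Gamma(z)$ is the monodromy group of $f:\mathbb P^1\to\mathbb P^1$.

\begin{lem}\label{le:gaudin}
Suppose that $z_1<\dots<z_N$ are real.
\begin{enumerate}
\item The group $\Gamma(z)$ contains the cycle $(1\,2\,\dots\,N)$.
\item If the $z_i$ are consecutive integers, then $\Gamma(z)$ is primitive.
\end{enumerate}
\end{lem}

\begin{proof}
The function $f$ has negative derivative on $\mathbb R$ away from its simple poles, and it has a simple zero at $\infty$. So it restricts to an unramified covering $\mathbb{RP}^1\to\mathbb{RP}^1$ of degree $N$. The monodromy along this circle takes each pole to the next one, which proves (1).

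For (2), we may take the sites to be $0,\dots,N-1$. By (1), a nontrivial system of imprimitivity consists of the residue classes modulo some divisor $e$ of $N$, with $1<e<N$. By L\"uroth's theorem, we then have $f=\varphi\circ\psi$, where these classes are fibres of the rational function $\psi$. After a M\"obius transformation, we may assume that
$$\psi(w)=\prod_{i}\frac{w-i}{w-i-1},$$
where $i$ runs over the sites divisible by $e$. All residues of $f$ at the sites equal $1$. Hence $\psi'(j)$ is the same for all sites $j$ divisible by $e$. But
$$\psi'(j)=-\prod_{i\ne j}\frac{j-i}{j-i-1}.$$
For $j=0$ every factor lies in $(0,1)$, while for $j=N-e$ every factor exceeds $1$. This is a contradiction.
\end{proof}

We now define two kinds of \emph{limits}. Each consists of a field $F_0$, a diagonal matrix $C$, a matrix $L$, and a partition of $\CP$ into \emph{blocks}, for which $L$ is block diagonal.

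\begin{defn}
A block $B$ is \emph{trivial} if it has one element. It is a \emph{Gaudin block} with sites $z_1,\dots,z_N$ if
$$C|_B=\alpha_0+\alpha_1\diag(z_1,\dots,z_N),\qquad L|_B=\alpha_2\pm vv^t$$
for some $\alpha_0,\alpha_2\in F_0$, $\alpha_1\in\C^\times$ and $v\in\{\pm1\}^N$.
\end{defn}

\subsection{Limits at roots of unity}
Let $1\le k\le n$ with $rk\ge2$. The \emph{$k$-limit} is given by
$$F_0=F,\qquad C=M_0,\qquad L=L_k:=\sum_{k\mid l}\beta_{-l}\beta_l .$$
Two elements of $\CP$ lie in the same block if they have the same $r$-tuple of $k$-cores. The matrix $L_k$ preserves these blocks.

\begin{lem}\label{le:kblocks}
Let $\lambda\in\CP$ have $k$-cores $\kappa=(\kappa^1,\dots,\kappa^r)$.
\begin{enumerate}
\item If $\lambda$ has no hook length divisible by $k$, then its block is trivial.
\item If it has exactly one, then its block is a Gaudin block of size $rk$. The sites are $a_b+z$, where $z\in S(\kappa^b)$ and $z+k\notin S(\kappa^b)$.
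\end{enumerate}
\end{lem}

\begin{proof}
In the first case $\lambda=\kappa$. In the second case, the block consists of the tuples obtained from $\kappa$ by adding one rim hook of length $k$. On this block only the term $\beta_{-k}\beta_k$ of $L_k$ is nonzero. It equals $vv^t$, where $v$ is the vector of signs of the added rim hooks. The formula for $C$ follows from (\ref{eq:energy}).
\end{proof}

\subsection{Limits in the framing parameters}\label{se:framing}
This subsection is needed only for $r\ge2$. Fix indices $b\ne c$ and an integer $s\ge0$, and write $a_b=a_c-s+\delta$. Then
$$M_0=M_\circ+\delta C,\qquad C=\diag(|\lambda^b|),$$
where $M_\circ$ has entries in $F_0=\C(a_i:i\ne b)$. For a matrix $Y$, let $Y^\circ$ be obtained by keeping only those entries $(\mu,\nu)$ for which $(M_\circ)_{\mu\mu}=(M_\circ)_{\nu\nu}$. The \emph{$(b,c,s)$-limit} is given by $F_0$, $C$ and $L=L_1^\circ$.

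To define its blocks, we attach to $\lambda\in\CP$ the sets
$$S=S(\lambda^b),\quad S'=S(\lambda^c)+s,\quad U=S\setminus S',\quad U'=S'\setminus S,\quad Z=U\cup U' .$$
The set $Z$ is finite and $|U'|=|U|+s$. Two elements of $\CP$ lie in the same block if they have the same $Z$, the same $S\cap S'$, and the same components other than $b$ and $c$. So the block of $\lambda$ is in bijection with the subsets of $Z$ of size $|U|$.

Put $h_{bc}(\lambda)=\lambda^b_1+\ell(\lambda^c)$. Let $J_{bc}\subset\CP$ consist of the $n+1$ tuples with $\lambda^b=(i)$ and $\lambda^c=(1^{n-i})$, for $0\le i\le n$. We have $h_{bc}(\lambda)\le n$, with equality exactly on $J_{bc}$.

\begin{lem}\label{le:sblocks}
The matrix $L_1^\circ$ preserves the blocks. Moreover, the following hold.
\begin{enumerate}
\item If $s\ge h_{bc}(\lambda)$, then the block of $\lambda$ is trivial.
\item If $s=h_{bc}(\lambda)-1$, then it is a Gaudin block with sites $Z$. If $\lambda^c\neq\emptyset$, it contains an element $\mu$ with $\mu^b_1=\lambda^c_1+s$. If $\lambda^b\ne\emptyset$, it contains an element $\mu$ with $\ell(\mu^c)=\ell(\lambda^b)+s$.
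\item If $s=n-1$, then $J_{bc}$ is the only nontrivial block, and its sites are consecutive integers.
\end{enumerate}
\end{lem}

\begin{proof}
A term of $L_1$ moves a bead of some component $i$ from $z+l$ to $z$, and then moves a bead of some component $i'$ from $z'$ to $z'+l$. By (\ref{eq:energy}), it survives in $L_1^\circ$ exactly when $a_i+z=a_{i'}+z'$ at $\delta=0$. There are two cases.

If $i=i'$, then the second move undoes the first. These terms contribute $1$ to the diagonal entry for each box, hence $n$ in total.

Otherwise $\{i,i'\}=\{b,c\}$, and the two moves exchange an element of $U$ with an element of $U'$. Each such exchange occurs once. Its sign is $-1$ raised to the number of elements of $Z$ strictly between the exchanged ones, since elements of $S\cap S'$ are counted twice. In particular, the blocks are preserved.

The set $U$ lies in the interval $[s-\ell(\lambda^c),\lambda^b_1-1]$, whose endpoints are the smallest integer outside $S'$ and the largest element of $S$. This proves (1). It also shows that $U=\{\lambda^b_1-1\}$ in case (2).

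In that case, write $Z=\{z_1<\dots<z_N\}$. On the element of the block with $U=\{z_i\}$, the size of the $b$-th component is $z_i$ plus a constant. The computation above gives $L_1^\circ=(n+1)-vv^t$ on the block, with $v_i=(-1)^i$. So we have a Gaudin block. If $\lambda^c\ne\emptyset$, then $z_N=\lambda^c_1-1+s$. If $\lambda^b\ne\emptyset$, then $z_1=-\ell(\lambda^b)$. The elements with $U=\{z_N\}$ and $U=\{z_1\}$ are the ones required in (2).

Finally, (3) follows from (1) and (2). Here $|Z|=n+1=|J_{bc}|$, and the sites are the numbers $\lambda^b_1-1$ for $\lambda\in J_{bc}$.
\end{proof}

\section{Degeneration of the eigenlines.}

\subsection{The degeneration theorem and plan of the proof}

\begin{thm}\label{th:degen}
For each of the limits of section 3, there are idempotents $\bar e_\lambda\in\Mat_\CP(F_0[[u]])$, $\lambda\in\CP$, with the following properties.
\begin{enumerate}
\item $\bar e_\lambda\equiv I_\lambda\pmod u$, and $\bar e_\lambda$ commutes with $C+uL$.
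\item The nonzero entries of $\bar e_\lambda$ lie in $B\times B$, where $B$ is the block of $\lambda$.
\item The family $(\bar e_\lambda)$ is Galois over $F_0(u)$, and its group is contained in $G$.
\end{enumerate}
\end{thm}

We will use this theorem in the following form.

\begin{corol}\label{co:local}
Each limit gives a subgroup $\bar G\subset G$ which preserves every block, and whose image on a Gaudin block with sites $z$ is $\Gamma(z)$.
\end{corol}

\begin{proof}
Let $\bar G$ be the group from (3). It preserves the blocks by (2). On a Gaudin block, $C+uL$ has distinct eigenvalues. By (1) and (2), the $\bar e_\lambda$ for $\lambda$ in this block are its spectral projectors, labelled as the solutions $w_i$ are. So they generate the splitting field of the Bethe equation, after a rescaling of $u$. Restriction of automorphisms to this subfield is surjective.
\end{proof}

The proof of Theorem \ref{th:degen} has four steps.
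\begin{itemize}
\item[Step 1.] We lift $e_\lambda$ to a flat projector whose coefficients are regular at $\hbar=0$.
\item[Step 2.] We bound the poles of these coefficients at a root of unity. This gives (1) and (2) for the $k$-limits.
\item[Step 3.] We bound the poles of the result in $\delta$. This gives (1) and (2) for the $(b,c,s)$-limits.
\item[Step 4.] We show that Galois groups can only shrink under these specializations.
\end{itemize}

\subsection{Step 1. Flat projectors}
Let $\tau$ be a formal variable.

\begin{prop}\label{pr:flat}
For each $\lambda\in\CP$, there is a matrix $\Pi\in\Mat_\CP(R[[x,\tau]])$ such that
\begin{equation}\label{eq:flat}
\tau\,\vartheta\Pi+[M,\Pi]=0,\qquad \Pi|_{\tau=0}=e_\lambda,\qquad \Pi|_{x=0}=I_\lambda .
\end{equation}
\end{prop}

\begin{proof}
Choose $\gamma\in H$ whose restrictions to the fixed points are distinct integers. Let $A$ and $A_\gamma$ be the operators of big quantum multiplication by $D$ and $\gamma$ at the point $\sigma\gamma$. Their entries lie in $R[[x,\sigma]]$. We have $A|_{\sigma=0}=M$ and $A_\gamma|_{x=0}=\gamma\cup{}$. Associativity gives $[A,A_\gamma]=0$, and the divisor equation gives $\partial_\sigma A=\vartheta A_\gamma$. Thus the operators $\tau\vartheta+A$ and $\tau\partial_\sigma+A_\gamma$ commute.

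We first diagonalize the second operator. Suppose that the off-diagonal part $N$ of $A_\gamma$ has entries in the ideal $x\,(x,\tau)^m$. Let $Y$ be the off-diagonal solution of $[\gamma\cup{},Y]=-N$. Conjugating $\tau\partial_\sigma+A_\gamma$ by $1+Y$ moves the off-diagonal part into $x\,(x,\tau)^{m+1}$, and changes nothing modulo $x$. Iterating, we obtain a matrix $g\equiv1\pmod x$ over $R[[x,\sigma,\tau]]$ such that
$$g^{-1}(\tau\partial_\sigma+A_\gamma)g=\tau\partial_\sigma+\diag(\gamma_\mu),$$
where the differences $\gamma_\mu-\gamma_\nu$ are units for $\mu\ne\nu$.

Write $g^{-1}(\tau\vartheta+A)g=\tau\vartheta+\tilde A$. For $\mu\ne\nu$, commutativity gives
$$(\tau\partial_\sigma+\gamma_\mu-\gamma_\nu)\tilde A_{\mu\nu}=0 .$$
Looking at the lowest power of $\tau$, we see that $\tilde A_{\mu\nu}=0$. Hence $\Pi=gI_\lambda g^{-1}|_{\sigma=0}$ commutes with $\tau\vartheta+M$. At $\tau=0$, it is the spectral projector of small quantum multiplication by $\gamma$ which lifts $I_\lambda$. This projector is $e_\lambda$.
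\end{proof}

Fix $\lambda$ and expand $\Pi=\sum_{j,m\ge0}\hbar^j\tau^m\,\Pi_{j,m}$, with $\Pi_{j,m}\in\Mat_\CP(F[[x]])$. For $p>0$, the coefficient of $\hbar^0x^p$ in $\Pi$ is killed by the injective operator $p\tau+\operatorname{ad}M_0$. So
$$\Pi_{0,0}=I_\lambda,\qquad \Pi_{0,m}=0\quad(m>0).$$

For a matrix $Y$, write $Y=Y'+Y''$, where $Y'$ consists of the entries $(\mu,\nu)$ with $d_\mu=d_\nu$. Then (\ref{eq:flat}) gives, with $\Pi_{j,-1}=0$,
\begin{align}
[M_0,\Pi''_{j,m}]&=-\vartheta\Pi''_{j,m-1}-\sum_{i=1}^j[M_i,\Pi_{j-i,m}]'',\label{eq:rec1}\\
\vartheta\Pi'_{j,m}&=-\sum_{i=1}^j[M_i,\Pi_{j-i,m+1}]'.\label{eq:rec2}
\end{align}
The second equation is the reason for introducing $\tau$. It controls the entries between fixed points with $d_\mu=d_\nu$.

\subsection{Step 2. The limit at a root of unity}
Let $1\le k\le n$ with $rk\ge2$. Let $\zeta$ be a primitive $k$-th root of unity and put $y=x/\zeta-1$, so that $\vartheta=(1+y)\partial_y$.

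For $p\in\mathbb Z$, consider the holomorphic functions on the disc $|x|<1$ which, near $\zeta$, are finite sums
$$y^{-p}\sum_if_i(y)(\log y)^i$$
with $f_i$ holomorphic at $y=0$. Let $\CH_p\subset F[[x]]$ be their $F$-span. We have
$$\CH_{p-1}\subset\CH_p,\qquad\CH_p\CH_{p'}\subset\CH_{p+p'},\qquad\vartheta\CH_{p-1}\subset\CH_p,\qquad F\cap\CH_{-1}=0 .$$
Termwise integration shows that
\begin{equation}\label{eq:int}
\text{if $f\in F[[x]]$, $p\ge1$ and $\vartheta f\in\CH_p$, then $f\in\CH_{p-1}$.}
\end{equation}
We apply this notation to matrices entrywise. By Theorem \ref{th:OP},
\begin{equation}\label{eq:Mpoles}
M_1\in y^{-1}L_k+\CH_0,\qquad M_i\in\CH_1\quad(i\ge2).
\end{equation}

\begin{prop}\label{pr:poles}
We have $\Pi_{j,m}\in y^{-j-m}P_{j,m}+\CH_{j+m-1}$, where the matrices $P_{j,m}$ over $F$ are defined as follows. We put $P_{0,0}=I_\lambda$, $P_{0,m}=0$ for $m>0$, and $P_{j,-1}=0$. For $j\ge1$, we put
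\begin{align}
[M_0,P''_{j,m}]&=(j+m-1)P''_{j,m-1}-[L_k,P_{j-1,m}]'',\label{eq:P1}\\
(j+m)\,P'_{j,m}&=[L_k,P_{j-1,m+1}]'.\label{eq:P2}
\end{align}
\end{prop}

\begin{proof}
We use induction on $j$, and for fixed $j$ on $m$. The case $j=0$ is known. Let $j\ge1$ and put $p=j+m\ge1$.

By (\ref{eq:Mpoles}) and the induction hypothesis, the terms with $i\ge2$ in (\ref{eq:rec1}) lie in $\CH_{p-1}$. Modulo $\CH_{p-1}$, the remaining terms add up to $y^{-p}$ times the right side of (\ref{eq:P1}). Since $\operatorname{ad}M_0$ is invertible on matrices of the form $Y''$, this proves the claim for $\Pi''_{j,m}$.

Similarly, the right side of (\ref{eq:rec2}) equals $-y^{-p-1}[L_k,P_{j-1,m+1}]'$ modulo $\CH_p$. Therefore $\vartheta(\Pi'_{j,m}-y^{-p}P'_{j,m})\in\CH_p$. Now (\ref{eq:int}) proves the claim for $\Pi'_{j,m}$.
\end{proof}

Consider the ring $\CO=F\oplus\CH_{-1}$ and the homomorphism $\pi:\CO\to F$ which kills $\CH_{-1}$. Put $u=\hbar/y$. Since $y$ is a unit in $F[[x]]$, the ring $\CO[[u]]$ is a subring of $F[[\hbar,x]]$. By (\ref{eq:Mpoles}) and Proposition \ref{pr:poles}, both $M$ and $e_\lambda$ have entries in $\CO[[u]]$, and
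$$\pi(M)=M_0+uL_k,\qquad \bar e_\lambda:=\pi(e_\lambda)=\sum_{j\ge0}P_{j,0}\,u^j .$$
As $\pi$ is a homomorphism, $\bar e_\lambda$ is an idempotent satisfying (1). Since $L_k$ is block diagonal, the recursion (\ref{eq:P1}), (\ref{eq:P2}) shows that every $P_{j,m}$ is supported on $B\times B$, where $B$ is the block of $\lambda$. This gives (2).

\subsection{Step 3. The limit in the framing parameters}
Let $r\ge2$ and use the notation of section \ref{se:framing}, so that $F=F_0(\delta)$. Let $P_{j,m}$ be the matrices of Step 2 for $k=1$. Let $B$ be the block of $\lambda$ in the $(b,c,s)$-limit.

\begin{prop}\label{pr:poles2}
The matrix $\delta^{j+m}P_{j,m}$ is regular at $\delta=0$. Its value $\bar P_{j,m}$ there satisfies $\bar P_{j,m}=\bar P_{j,m}^\circ$ and is supported on $B\times B$.
\end{prop}

\begin{proof}
We use the same induction, and consider an entry $(\mu,\nu)$. There are three cases.
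\begin{itemize}
\item If $d_\mu-d_\nu$ is nonzero at $\delta=0$, then (\ref{eq:P1}) shows that this entry of $P_{j,m}$ has a pole of order at most $j+m-1$. So the entry of $\bar P_{j,m}$ is zero.
\item If $d_\mu-d_\nu=\alpha\delta$ with $\alpha\ne0$, then (\ref{eq:P1}) gives a pole of order at most $j+m$. The entry of $\alpha\bar P_{j,m}$ equals that of $(j+m-1)\bar P_{j,m-1}-[L_1,\bar P_{j-1,m}]$.
\item If $d_\mu=d_\nu$, then (\ref{eq:P2}) gives a pole of order at most $j+m$. The entry of $(j+m)\bar P_{j,m}$ equals that of $[L_1,\bar P_{j-1,m+1}]$.
\end{itemize}
If $Y=Y^\circ$, then $[L_1,Y]^\circ=[L_1^\circ,Y]$. So in the last two cases we may replace $L_1$ by $L_1^\circ$. This matrix preserves the blocks by Lemma \ref{le:sblocks}, and the claim on supports follows.
\end{proof}

Now take $\CO=F_0[\delta]_{(\delta)}$, and let $\pi:\CO\to F_0$ be evaluation at $\delta=0$. Let $f_\lambda$ be the idempotent of the $1$-limit, with $u$ replaced by $\delta u$. By Proposition \ref{pr:poles2}, it has entries in $\CO[[u]]$. The idempotent
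$$\bar e_\lambda:=\pi(f_\lambda)=\sum_{j\ge0}\bar P_{j,0}\,u^j$$
satisfies (2), and it is congruent to $I_\lambda$ modulo $u$.

The matrix $f_\lambda$ commutes with $M_\circ+\delta(C+uL_1)$. Since $[M_\circ,f_\lambda]^\circ=0$, we get $[C+uL_1,f_\lambda]^\circ=0$. Applying $\pi$ gives $[C+uL_1^\circ,\bar e_\lambda]=0$. This proves (1).

\subsection{Step 4. Specialization of Galois groups}

\begin{lem}\label{le:spec}
Let $F_0$ be a field of characteristic zero, and let $\CO$ be a domain containing the polynomial ring $F_0[y]$. Let $\pi:\CO\to F_0$ be an $F_0$-algebra homomorphism with $\pi(y)=0$. Suppose that the matrices $f_\lambda\in\Mat_\CP(\CO[[u]])$ satisfy $f_\lambda\equiv I_\lambda\pmod u$, and form a Galois family over $F_0(u,y)$ with group $G'$. Then $(\pi(f_\lambda))$ is Galois over $F_0(u)$, and its group is contained in $G'$.
\end{lem}

\begin{proof}
First, $\pi$ maps $F_0(u,y)\cap\CO[[u]]$ into $F_0(u)$. Indeed, write an element of this intersection as $\varphi=\varphi_1/\varphi_2$ with coprime $\varphi_1,\varphi_2\in F_0[u,y]$. Then $\pi(\varphi_2)\pi(\varphi)=\pi(\varphi_1)$. If $\pi(\varphi_2)$ were zero, then $y$ would divide both $\varphi_1$ and $\varphi_2$. So $\pi(\varphi)=\pi(\varphi_1)/\pi(\varphi_2)$.

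Let $Y_\lambda$ be matrices of independent variables, and consider the resolvent
$$\Theta=\prod_{g\in G'}\Bigl(w-\sum_\lambda\tr\bigl(Y_\lambda f_{g(\lambda)}\bigr)\Bigr).$$
Its coefficients lie in $F_0(u,y)\cap\CO[[u]]$. Hence $\pi(\Theta)$ has coefficients in $F_0(u)$. It follows that the entries of the $\pi(f_\lambda)$ are algebraic over $F_0(u)$, and that every $F_0(u)$-conjugation permutes the linear factors of $\pi(\Theta)$. Following the factor with $g=1$, we see that such a conjugation takes $(\pi(f_\lambda))_\lambda$ to $(\pi(f_{g(\lambda)}))_\lambda$ for some $g\in G'$. Finally, the matrices $\pi(f_\lambda)$ are distinct, since they are distinct modulo $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degen}]
Parts (1) and (2) were proved in Steps 2 and 3. For a $k$-limit, part (3) follows from Lemma \ref{le:spec} applied to $(e_\lambda)$, because $F(\hbar,x)=F(u,y)$. For a $(b,c,s)$-limit, we apply the lemma again, to the family $(f_\lambda)$ of Step 3, with $\delta$ in place of $y$.
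\end{proof}

\section{Monodromy of the eigenlines.}

\subsection{Special sets}
We define the \emph{special} subsets of $\CP$ as follows. For $r=1$ there is only one, the set of the $n$ hook partitions. For $r\ge2$, they are the sets $J_{bc}$.

Each special set $J$ is the only nontrivial block of some limit, and it is a Gaudin block whose sites are consecutive integers. For $r=1$ we use the $n$-limit and Lemma \ref{le:kblocks}. For $r\ge2$ we use Lemma \ref{le:sblocks}(3). So Corollary \ref{co:local} and Lemma \ref{le:gaudin} give a subgroup $G_J\subset G$ which
\begin{itemize}
\item fixes every element outside $J$,
\item acts primitively on $J$,
\item contains a cycle of length $|J|$.
\end{itemize}

\begin{ex}
Let $X=\Hilb^4(\C^2)$. The $4$-limit gives the cycle on $(1^4)$, $(2,1,1)$, $(3,1)$, $(4)$. The $3$-limit gives the cycle on $(1^4)$, $(2,2)$, $(4)$. These two permutations generate $S_5$.
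\end{ex}

The following proposition will give both transitivity and primitivity.

\begin{prop}\label{pr:connect}
Let $\sim$ be a $G$-invariant equivalence relation on $\CP$ such that each special set lies in a single class. Then $\sim$ has only one class.
\end{prop}

We treat $r=1$ and $r\ge2$ separately. In both cases we use that a class $Y$ is preserved by any $g\in G$ such that $gY$ meets $Y$.

\subsection{Hilbert schemes}

\begin{proof}[Proof of Proposition \ref{pr:connect} for $r=1$]
Let $Y$ be the class containing the hook partitions. We show that $\lambda\in Y$ by downward induction on the largest hook length $k$ of $\lambda$. If $k=n$, then $\lambda$ is a hook.

Suppose that $k<n$. Then $k\ge2$, and $\lambda$ has exactly one hook length divisible by $k$. So its block $B$ in the $k$-limit is a Gaudin block with integer sites, and its $k$-core $\kappa$ is nonempty.

The largest site is $\kappa_1-1$. It corresponds to adding $k$ boxes to the first row of $\kappa$. The smallest site is $-\ell(\kappa)-k$. It corresponds to adding $k$ boxes to the first column of $\kappa$. Both resulting partitions have a hook longer than $k$, so they lie in $Y$.

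By Corollary \ref{co:local} and Lemma \ref{le:gaudin}(1), some $g\in G$ permutes $B$ cyclically and takes the largest site to the smallest one. Hence $gY=Y$, and so $B\subset Y$.
\end{proof}

\subsection{Higher rank}

\begin{proof}[Proof of Proposition \ref{pr:connect} for $r\ge2$]
Write $(n)_b$ for the element of $\CP$ whose $b$-th component is the row $(n)$. If $n=1$, then $J_{bc}=\{(1)_b,(1)_c\}$ and the claim is clear. Assume that $n\ge2$.

We will use the following consequence of Corollary \ref{co:local}. If a class $Y$ contains a trivial block of some $(b,c,s)$-limit, then $Y$ is preserved by the group $\bar G$ of this limit. So $Y$ contains every Gaudin block of this limit which it meets.

We first show that all the $J_{bc}$ lie in one class. Consider the $(c,b,1)$-limit, and apply Lemma \ref{le:sblocks}. The element $(n)_b\in J_{bc}$ has $h_{cb}=1$, so its block is trivial. The element of $J_{bc}$ with $\lambda^b=(n-1)$ and $\lambda^c=(1)$ has $h_{cb}=2$. So it lies in a Gaudin block, and this block contains $(n)_c\in J_{cb}$. Thus $J_{bc}$ and $J_{cb}$ lie in the same class. Also, $J_{bc}$ and $J_{bc'}$ share the element $(n)_b$. These two relations connect all ordered pairs $(b,c)$. Let $Y$ be the resulting class.

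For $s\ge1$, the element $(n)_c\in Y$ forms a trivial block of the $(b,c,s)$-limit. Hence $Y$ contains every Gaudin block of such a limit which it meets.

Now put $h(\lambda)=\max_{b\ne c}h_{bc}(\lambda)$. We have $2\le h(\lambda)\le n$, and we show that $\lambda\in Y$ by downward induction on $h=h(\lambda)$. If $h=n$, then $\lambda$ lies in some $J_{bc}$.

Suppose that $h<n$, and choose $b,c$ with $h_{bc}(\lambda)=h$. Let $B$ be the block of $\lambda$ in the $(b,c,h-1)$-limit, which is a Gaudin block. It suffices to find $\mu\in B$ with $h(\mu)>h$. If $\lambda^c_1\ge2$ or $\ell(\lambda^b)\ge2$, then Lemma \ref{le:sblocks}(2) provides one.

Otherwise $\lambda^b$ has at most one row and $\lambda^c$ has at most one column. Then $|\lambda^b|+|\lambda^c|=h<n$, so some third component $\lambda^i$ is nonempty. The block contains an element $\mu$ with $\mu^b_1=h$: we take $\mu=\lambda$ if $\lambda^c$ is empty, and use Lemma \ref{le:sblocks}(2) if not. Since $\mu^i=\lambda^i$, we have $h_{bi}(\mu)>h$.
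\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each special set lies in a single $G$-orbit. Applying Proposition \ref{pr:connect} to the partition into orbits, we see that $G$ is transitive.

Next, let $\sim$ be an invariant equivalence relation other than equality. By transitivity, every class has at least two elements. Let $J$ be special, and let $Y$ be a class meeting $J$. If $Y\not\subset J$, then $G_J$ fixes an element of $Y$, so it preserves $Y$ and $J\subset Y$. If $Y\subset J$, then $Y=J$, because $G_J$ is primitive on $J$. So Proposition \ref{pr:connect} applies to $\sim$. We conclude that $G$ is primitive.

It remains to find a cycle as in Theorem \ref{th:jones}, and an odd permutation.

\emph{The case $r=1$.} The group $G$ contains an $n$-cycle. This settles $n=2$, so let $n\ge3$. The only nontrivial block of the $(n-1)$-limit is the one with core $(1)$. It is a Gaudin block, so $G$ contains an $(n-1)$-cycle. For $n\le4$, this cycle has length $2$ or $3$. For $n\ge5$, it fixes the $n-2\ge3$ hook partitions other than $(n)$ and $(1^n)$. Hence $G$ contains the alternating group. One of our two cycles is odd.

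\emph{The case $r\ge2$.} The group $G$ contains an $(n+1)$-cycle supported on $J_{12}$. For $n\le2$, it has length $2$ or $3$. For $n\ge3$, it fixes $J_{21}$ pointwise, since $J_{12}\cap J_{21}=\emptyset$. Hence $G$ contains the alternating group. If $n$ is odd, then this cycle is odd.

If $n$ is even, we use the $n$-limit. Its only nontrivial block is a Gaudin block with the $rn$ sites $a_b-j$, where $1\le j\le n$. The specialization $a_b=nb$ makes these sites distinct real numbers. The Galois group of a separable specialization of a monic polynomial embeds, as a permutation group, in the generic one. So Lemma \ref{le:gaudin}(1) gives an $rn$-cycle in $G$, which is odd.
\end{proof}

\section{Independence of the eigenvalues.}

We now restore $t_1$ and work in the differential field $\Bbbk((q))$, with derivation $\vartheta=q\frac{d}{dq}$ and field of constants $\Bbbk$. A derivation extends uniquely to a finite extension in characteristic zero. So $\vartheta$ preserves $\mathbb E$ and commutes with $G$.

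\begin{prop}\label{pr:exact}
If $c_\lambda\in\Bbbk$ and $\sum_\lambda c_\lambda\Lambda_\lambda\in\vartheta\mathbb E$, then all $c_\lambda$ vanish.
\end{prop}

\begin{proof}
The vectors $(c_\lambda)$ with this property form a $G$-stable subspace $V\subset\Bbbk^\CP$. By Theorem \ref{th:main}, the representation $\Bbbk^\CP$ is the sum of two non-isomorphic irreducible ones. So if $V\ne0$, then $V$ contains either the vector $(1,\dots,1)$ or all vectors with sum zero.

Elements of $\vartheta\mathbb E$ have zero constant term, while $\Lambda_\lambda(0)=D|_\lambda$. In the first case we get $\sum_\lambda D|_\lambda=0$. In the second case, all $D|_\lambda$ are equal. Both conclusions contradict (\ref{eq:Drestr}), since $rn\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indep}]
Proposition \ref{pr:exact} shows in particular that the $\Lambda_\lambda$ are linearly independent over $\Bbbk$. Elements of a differential field are linearly independent over the constants exactly when their Wronskian is nonzero. This proves (1), and with it Conjecture \ref{conj}.

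The integrals $\int\Lambda_\lambda\,dq/q$ lie in the differential field $\Bbbk((q))(\log q)$, whose field of constants is again $\Bbbk$. Their derivatives lie in $\mathbb E$. By the theorem of Ostrowski \cite{kol}, if such elements are algebraically dependent over $\mathbb E$, then a nontrivial $\Bbbk$-linear combination of them lies in $\mathbb E$. Applying $\vartheta$ to this combination would contradict Proposition \ref{pr:exact}. This proves (2).
\end{proof}

\end{document}
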